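\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bhn}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T(n,\Delta)}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{\bfseries The optimal bipartite-hole condition for spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Han, Hu, Ping, Wang, Wang and Yang proved that a graph with linear minimum degree and no large bipartite hole contains every spanning tree of bounded degree. Their work leaves open how large the holes may be. Let $f(n,\eps,\Delta)$ be the largest bound on the bipartite-hole-number which forces an $n$-vertex graph of minimum degree at least $\eps n$ to contain every $n$-vertex tree of maximum degree at most $\Delta$. We show that
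$$
f(n,\eps,\Delta)=\Theta\left(\frac n\Delta\left(\log\Delta+\frac{\log^2\Delta}{\log^2(1/\eps)}\right)\right)
$$
whenever $0<\eps\le1/3$ and $\eps^{-C}\le\Delta\le\exp(\sqrt{\log n})$, where $C$ and the implied constants are absolute. The lower bound combines a two-colouring lemma for weighted trees with a logarithmic gain in the expansion of graphs without large holes. The upper bound comes from trees with leaves at depths of both parities.
\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS95,KSS01} proved the analogue for trees. Write $\TT$ for the family of $n$-vertex trees of maximum degree at most $\Delta$. They showed that minimum degree $(1/2+o(1))n$ forces every member of $\TT$, provided that $\Delta=o(n/\log n)$. The extremal graphs for both theorems contain two large sets with no edge between them.

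Such a pair is called a bipartite hole. More precisely, an \emph{$(s,t)$-bipartite hole} consists of disjoint sets of $s$ and $t$ vertices that are joined by no edge. The \emph{bipartite-hole-number} $\bhn(G)$ is the minimum of $s+t-1$ over all positive $s,t$ for which $G$ has no $(s,t)$-bipartite hole. Thus $\bhn(G)\le m$ excludes $(m,m)$-bipartite holes, and their absence gives $\bhn(G)\le2m-1$. This parameter is due to McDiarmid and Yolov, who compared it with the minimum degree $\delta(G)$.

\begin{theorem}[McDiarmid--Yolov \cite{MY}]\label{thm:MY}
Every graph $G$ of order at least three with $\bhn(G)\le\delta(G)$ has a Hamilton cycle.
\end{theorem}

A qualitative counterpart for trees was found later.

\begin{theorem}[Han--Hu--Ping--Wang--Wang--Yang \cite{HHP}]\label{thm:HHP}
For all $\eps>0$ and $\Delta\in\mathbb N$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\eps n$ and $\bhn(G)\le\alpha n$ contains every tree in $\TT$.
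\end{theorem}

Theorem \ref{thm:MY} is sharp. In contrast, the proof of Theorem \ref{thm:HHP} uses the regularity lemma and gives no explicit $\alpha$. Han, Im, Kim and Yang \cite[Section 1]{HIKY} point out that the best possible hole size was determined for Hamilton cycles, but not in the subsequent results of this kind. We determine it for trees, up to an absolute constant factor, once $\Delta$ exceeds a fixed power of $1/\eps$. Both $\Delta$ and $\eps$ may depend on $n$.

Let $f(n,\eps,\Delta)$ be the largest integer $a\le n$ such that every $n$-vertex graph $G$ with $\delta(G)\ge\eps n$ and $\bhn(G)\le a$ contains every tree in $\TT$. Logarithms are to base $e$ unless a base is shown.

\begin{theorem}\label{thm:main}
For some absolute constants $c,C>0$, the inequalities
$$
c\,\frac n\Delta\left(\log\Delta+\frac{\log^2\Delta}{\log^2(1/\eps)}\right)
\le f(n,\eps,\Delta)\le
C\,\frac n\Delta\left(\log\Delta+\frac{\log^2\Delta}{\log^2(1/\eps)}\right)
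$$
hold whenever $0<\eps\le1/3$ and $\eps^{-C}\le\Delta\le\exp(\sqrt{\log n})$.
\end{theorem}

The function $f$ is nonincreasing in $\Delta$. Hence, for each fixed $\eps\le1/3$ and all $\Delta\ge2$, the best $\alpha$ in Theorem \ref{thm:HHP} is $\Theta_\eps(\log^2\Delta/\Delta)$. For comparison, the usual embedding of trees by expansion requires holes of size $O(n/\Delta)$, even for almost spanning trees; see \cite{JKS}. Our sufficient condition holds in a wider range of $\Delta$.

\begin{theorem}\label{thm:embed}
For some absolute constants $c,C>0$, the following holds. Let $0<\eps\le1/3$ and $\eps^{-C}\le\Delta\le n^{1/C}$, and put $H=\min\{\log\Delta,\log n/\log\Delta\}$. If an $n$-vertex graph $G$ satisfies $\delta(G)\ge\eps n$ and
$$
\bhn(G)\le c\,\frac{n\log\Delta}{\Delta}\left(1+\frac{H}{\log^2(1/\eps)}\right),
$$
then $G$ contains every tree in $\TT$.
\end{theorem}

To see where the formula comes from, take a blue set of $\eps n$ vertices and a red set of $(1-\eps)n$ vertices. Join them completely, and add a random graph of average degree $D$. An embedding of a tree gives it a colouring with few blue vertices and small monochromatic degrees. It turns out that such colourings exist for all trees in $\TT$ once $D$ has order $\Delta\min\{1,\log^2(1/\eps)/\log\Delta\}$, and not before. The holes then have size of order $(n/D)\log D$. Most of our work goes into showing that every graph with such holes behaves at least as well as this example. Theorem \ref{thm:embed} is proved in Section \ref{sec:lower}, and the example is analysed in Section \ref{sec:upper}.

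The closest related results concern dense graphs with added random edges. Krivelevich, Kwan and Sudakov \cite{KKS} and B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person \cite{BHK} treated trees of bounded degree, and Joos and Kim \cite{JK} found the threshold for trees of polynomial degree. Our case distinction by heavy leaves, light leaves and bare paths follows \cite{JK} and Krivelevich \cite{Kri}. Our construction refines the parity obstruction of \cite{JK}, and the exchanges that complete our embeddings are of the type used in \cite{BHK}. Other spanning structures in graphs without large holes were studied by Nenadov and Pehova \cite{NP}, Kim, Kim and Liu \cite{KKL}, Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS}, and Hu, Li and Liu \cite{HLL}. We do not need the regularity lemma. For the binomial and hypergeometric Chernoff bounds we refer to \cite{JLR}.

\section{Preliminaries}\label{sec:prelim}

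Graphs are finite and simple, and $|F|$ is the number of vertices of $F$. We write $N(X)$ for the set of vertices of $G$ having a neighbour in $X$. For a function $w$ on $V(F)$, we write $w(F)$ for the sum of its values.

The following setting is fixed in this section and the next. Replacing $\eps$ by $\eps^{13}$ affects only the constants in Theorem \ref{thm:embed}, so we assume that $\eps\le10^{-6}$. We also assume that $\eps^{-C}\le\Delta\le n^{1/C}$, with $C$ sufficiently large. In the estimates below, fixed powers of $1/\eps$ and of $\log\Delta$ are therefore negligible against fixed positive powers of $\Delta$. Likewise, fixed powers of $\Delta$ are negligible against fixed positive powers of $n$. With $H$ as in Theorem \ref{thm:embed}, put
\begin{equation}\label{eq:par}
\xi=\eps^{3000},\qquad \ell=\log\frac1\xi,\qquad
D=\min\left\{\Delta,\ceil{\frac{10^6\ell^2\Delta}{H}}\right\},\qquad
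m=\floor{\frac{n\log\Delta}{2000D}}.
\end{equation}
Then $D\ge\Delta/\log\Delta$ and $n/\Delta\le m\le n\Delta^{-0.9}$.

Let $G$ be a graph on an $n$-element set $V$, with $\delta(G)\ge\eps n$ and no $(m,m)$-bipartite hole. We use two immediate consequences.
\begin{itemize}
\item[(H1)] Any two sets of at least $2m$ vertices, disjoint or not, are joined by an edge. So two distinct vertices outside a set $R$, each with $2m$ neighbours in $R$, are joined by a path of length three through $R$.
\item[(H2)] If $|X|\ge m$, then $|V\setminus N(X)|<2m$.
\end{itemize}

The first lemma is a form of the online matching argument of Friedman and Pippenger \cite{FP} and Feldman, Friedman and Pippenger \cite{FFP}. We include its short proof.

\begin{lemma}\label{lem:online}
Let $k,s$ be positive integers. Consider a bipartite graph with parts $P,Z$ in which every $X\subseteq P$ with $|X|\le2s$ has at least $2k|X|$ neighbours. Suppose that vertices of $P$ make requests one at a time, at most $k$ each and at most $s$ in total. Then each request can be answered immediately with a previously unused neighbour of the requesting vertex.
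\end{lemma}

\begin{proof}
Let $g(X)$ be the number of unused neighbours of $X$, minus $k|X|$, plus the number of answered requests from $X$. We maintain $g(X)\ge0$ for $|X|\le2s$, and call such a set \emph{tight} if $g(X)=0$. Since $g(X)\ge k|X|-s$, tight sets have size at most $s$. Since $g$ is submodular, unions of tight sets are tight.

When $x$ makes a request, let $X$ be the union of the tight sets not containing $x$. As $g(X\cup\{x\})\ge0$, the vertex $x$ has an unused neighbour that is not a neighbour of $X$. Answering with this vertex preserves the invariant.
\end{proof}

Next we show that a set $Z$ can receive trees whose degrees are of order $(|Z|/m)\log\Delta$. The logarithm comes from an averaging argument of K\H{o}v\'ari--S\'os--Tur\'an type \cite{KST}, as in the deletion lemma of Hu, Li and Liu \cite[Lemma 2.1]{HLL}. We sample whole sets of poor expansion in place of single vertices.

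\begin{lemma}\label{lem:targets}
Let $Z_1,\dots,Z_r\subseteq V$ be disjoint sets of size at least $n\Delta^{-0.1}$. There is a set $B$ with $|B|\le5rm$ and the following property. Let $Q$ be a rooted tree with $|Q|\le\sqrt n$ whose non-root vertices have labels in $\{1,\dots,r\}$. Suppose that, for every $j$, each vertex has at most $|Z_j|\log\Delta/(100m)$ children with label $j$. Then, for every $x\in V\setminus B$, some embedding of $Q$ in $G$ sends the root to $x$ and each vertex with label $j$ into $Z_j$.
\end{lemma}

\begin{proof}
Put $s=\ceil{\sqrt n}$ and $k_j=\floor{|Z_j|\log\Delta/(100m)}\ge1$. Start with $B=\emptyset$. As long as there are $j$ and a nonempty $X\subseteq V\setminus B$ with
$$
|X|\le2s\qquad\text{and}\qquad |N(X)\cap(Z_j\setminus B)|<3k_j|X|,
$$
add $X$ to $B$ and say that $X$ has type $j$.

We claim that the sets of each type have total size below $4m$. Otherwise, stop when this first fails, say for type $j$. The sets of type $j$ then have total size between $4m$ and $5m$. As $r\le\Delta^{0.1}$, the set $Z=Z_j\setminus B$ has size at least $|Z_j|-5rm\ge|Z_j|/2$. On average, a vertex of $Z$ has neighbours in at most $15k_jm/|Z|\le0.3\log\Delta$ sets of type $j$.

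Select each set of type $j$ independently with probability $1/2$, and let $S$ be the union of the selected sets. Convexity and Chebyshev's inequality give
$$
\mathbb E|Z\setminus N(S)|\ge|Z|\Delta^{-0.3},\qquad
\Pr(|S|<m)\le\frac{3s}m\le\frac1\Delta.
$$
So some outcome has $|S|\ge m$ and $|Z\setminus N(S)|\ge|Z|(\Delta^{-0.3}-\Delta^{-1})\ge m$. Since $S$ and $Z$ are disjoint, this yields an $(m,m)$-bipartite hole, a contradiction.

The process therefore ends with $|B|\le5rm$. Every $X\subseteq V\setminus B$ with $|X|\le2s$ now has at least $2k_j|X|$ neighbours in $Z_j\setminus(B\cup\{x\})$. Embed $Q$ from the root downwards, applying Lemma \ref{lem:online} separately for each $j$ to this set and a copy of $V\setminus B$.
\end{proof}

We turn to the colouring problem, and first solve it with a constant error.

\begin{lemma}\label{lem:weak}
Put $D_0=\ceil{10^5\ell\Delta/\log\Delta}$ and $D_1=\ceil{\xi^2\Delta/\log\Delta}$. Let $F$ be a rooted forest of maximum degree at most $\Delta$, and let $w:V(F)\to\{0\}\cup[\Delta^{0.02},\Delta]$. There is a red--blue colouring of $V(F)$ in which each red vertex has at most $D_0$ red children, each blue vertex has at most $D_1$ blue children, and the red vertices have total weight at most $w(F)/10$.
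\end{lemma}

\begin{proof}
We may assume that $w(F)>0$. Working upwards from the leaves, we cut some edges and give each vertex $v$ a mass $\mu(v)$. If $\mu(v)>0$, put
$$
\lambda(v)=\floor{\log_\Delta\mu(v)-0.01}.
$$
Say that $v$ \emph{prefers blue} if $\mu(v)>0$ and $\lambda(v)$ is even, and that it \emph{prefers red} otherwise.

Suppose that the children of $v$ have been treated. Among those that prefer red, cut off the $D_0$ of largest mass. Among those that prefer blue, cut off the $D_1$ of largest mass. If there are fewer children of either kind, cut off all of that kind. Let $\mu(v)$ be $w(v)$ plus the masses of the uncut children.

Colour each resulting component properly, giving its root the colour it prefers. Every monochromatic edge has been cut, so both degree bounds hold.

Choose a vertex $v_0$ with probability $w(v_0)/w(F)$. We must show that it is blue with probability at least $9/10$. Let $v_0,v_1,\dots,v_\tau$ be the path to the root of its component. A vertex $u$ lies on this path with probability $\mu(u)/w(F)$. For $i<\tau$ put $q_i=\Delta\mu(v_i)/\mu(v_{i+1})$. Let $Y=\sum_{i<\tau}q_i$, and let $X$ count the indices $i<\tau$ for which $v_i$ prefers red.

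Let $c(v)$ be the total mass of the children cut off from $v$. The mass of such a child is the weight of its component, so $\sum_vc(v)\le w(F)$. An uncut child of $v$ has mass at most $c(v)/D_1$, and at most $c(v)/D_0$ if it prefers red. Hence
$$
\mathbb EX\le\frac1{w(F)}\sum_v\frac{\Delta c(v)}{D_0}\le\frac\Delta{D_0},
\qquad
\mathbb EY=\frac1{w(F)}\sum_{v}\sum_{u}\frac{\Delta\mu(u)^2}{\mu(v)}\le\frac\Delta{D_1},
$$
where $u$ runs over the uncut children of $v$ of positive mass. With probability at least $19/20$, therefore,
\begin{equation}\label{eq:XY}
X\le\frac{40\log\Delta}{10^5\ell}\qquad\text{and}\qquad Y\le40\xi^{-2}\log\Delta.
\end{equation}

Call $u$ \emph{steep} if the mass at least doubles at every step from $u$ up to the root of its component. If \eqref{eq:XY} holds, then $Y\le\Delta/2$, so every $v_i$ is steep. Let $U_j$ be the set of steep vertices of mass at least $\Delta^{j+1.01}$. Summing a geometric series gives
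$$
\frac{|U_j|}{w(F)}=\mathbb E\sum_{i:\,v_i\in U_j}\frac1{\mu(v_i)}\le2\Delta^{-j-1.01}.
$$
The vertices exactly $j$ levels below a given vertex have total weight at most $\Delta^{j+1}$. Thus the event that $j\le\tau$ and $v_j\in U_j$ has probability at most $2\Delta^{-0.01}$. Consequently, with probability at least $9/10$, \eqref{eq:XY} holds and this event fails for every $j\le\log\Delta$.

In that case we claim that $\lambda(v_j)=j$ for all $j\le\tau$. Suppose that $j$ is the least exception. All $v_i$ with odd $i<j$ prefer red, so $j\le2X+1\le\log\Delta$. As $v_j\notin U_j$, we must have $\lambda(v_j)<j$, that is, $\mu(v_j)<\Delta^{j+0.01}$. Since $\mu(v_0)\ge\Delta^{0.02}$, it follows that $\sum_{i<j}\log q_i>0.01\log\Delta$. On the other hand, $\log q\le3\ell+\xi^3q$ for every $q>0$. By \eqref{eq:XY},
$$
\sum_{i<j}\log q_i\le3\ell(2X+1)+\xi^3Y\le(0.0024+40\xi)\log\Delta+3\ell<0.01\log\Delta,
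$$
a contradiction. So $v_\tau$ is blue exactly when $\tau$ is even, and $v_0$ is blue.
\end{proof}

We reduce the error by reweighting and taking a majority vote, as in the boosting method of Freund and Schapire \cite{FS}. A \emph{weighting} of a forest is an integer-valued function on its vertices with values in $\{0\}\cup[\Delta^{1/40},\Delta]$.

\begin{lemma}\label{lem:colour}
Let $w$ be a weighting of a rooted forest $F$ of maximum degree at most $\Delta$. There is a red--blue colouring of $V(F)$ in which each red vertex has at most $D$ red children, each blue vertex has at most $\xi D$ blue children, and the red vertices have total weight at most $\xi w(F)$.
\end{lemma}

\begin{proof}
Choose an odd integer $t$ with $4\ell\le t\le5\ell$, and put $w_1=w$. For $i=1,\dots,t$, apply Lemma \ref{lem:weak} to $w_i$, and obtain $w_{i+1}$ by halving the weights of the blue vertices. The lemma applies because $2^{-t}\Delta^{1/40}\ge\Delta^{0.02}$, and it gives $w_{i+1}(F)\le0.55\,w_i(F)$.

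Give each vertex the colour it received most often. A red vertex $v$ has $w_{t+1}(v)\ge2^{-t/2}w(v)$. The red weight is therefore at most $(0.55\sqrt2)^tw(F)\le e^{-t/4}w(F)\le\xi w(F)$. If two vertices end with the same colour, then both had that colour in at least one of the $t$ colourings. The degree bounds follow from $\min\{\Delta,tD_0\}\le D$ and $tD_1\le\xi D$.
\end{proof}

Finally, we record a standard kind of separator decomposition.

\begin{lemma}\label{lem:decomp}
Let $q$ be a positive integer, and let $F$ be a rooted forest with $|F|\le n$, maximum degree at most $\Delta$, and at most $n/q^2$ components. Then $V(F)$ can be partitioned into a set $S$ and the vertex sets of subtrees, called \emph{branches} and \emph{links}, as follows.
\begin{itemize}
\item[(i)] The set $S$ contains the roots. Together, $S$ and the links have at most $8n/q$ vertices.
\item[(ii)] Each branch has at most $q^2$ vertices, sends exactly one edge to $S$, and sends none to other branches.
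\item[(iii)] Exactly two edges $xu,vy$ leave each link, where $uv$ is an edge of the link and $x,y$ lie in no link.
\item[(iv)] The forest $F[S]$ is contained in a rooted forest on $S$ with the same roots as $F$ and maximum degree at most $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Repeatedly select a lowest vertex whose current subtree has more than $q^2$ vertices, and discard that subtree. The selected vertices and the roots form a set $S_0$ of size at most $2n/q^2$. Add all vertices of degree at least three in the union of the paths between vertices of $S_0$. The resulting set $S_1$ has size at most $4n/q^2$. Each component $K$ of $F-S_1$ has at most $q^2$ vertices and sends one or two edges to $S_1$. At most $|S_1|$ components send two.

For each $K$ of the latter kind, let $P$ be the path in $K$ between these two edges. If $|P|<2q$, add $V(P)$ to $S_1$. Otherwise $P$ has $q$ disjoint edges. For one of them, say $uv$, the components of $K-E(P)$ containing $u$ and $v$ have at most $q$ vertices in total. Let these vertices form a link.

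Let $S$ be the enlarged set, and let the branches be the components that remain after deleting $S$ and the links. Then (i)--(iii) hold. For (iv), add an edge between the two neighbours of each $K$ that contains a link.
\end{proof}

We root each branch at its vertex adjacent to $S$. Once $x$ and $y$ in (iii) have been embedded, the link can be embedded by using (H1) for $u,v$ and continuing greedily.

\section{The lower bound}\label{sec:lower}

We first embed small forests whose vertices are to receive many leaves.

\begin{definition}
An \emph{anchored forest} is a rooted forest with at most $n$ vertices, maximum degree at most $\Delta$ and at most $n^{0.8}$ components, in which each root is assigned a vertex of $G$, its \emph{anchor}. An embedding of an anchored forest must send each root to a neighbour of its anchor.

A \emph{test set} is a set $J\subseteq V$ with $1\le|J|\le\Delta$. A set $W\subseteq V$ is \emph{ample} if $|N(J)\cap W|\ge|N(J)|/2$ for every test set $J$. A set $A\subseteq V$ is \emph{spread} if $|A|\ge n^{0.9}$ and $|N(J)\cap A|\le2|N(J)||A|/n$ for every test set $J$.
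\end{definition}

There are at most $n^\Delta$ test sets, and each has $|N(J)|\ge\eps n$. For the random sets used below, Chernoff's bound thus applies to all test sets simultaneously.

Every anchored forest can be cut into at most $2n^{0.8}$ subtrees of order at most $\sqrt n$, which we call \emph{pieces}. Indeed, while some component is larger, take a lowest vertex whose subtree has more than $\sqrt n$ vertices and cut off its largest child subtree. This takes at most $2\Delta\sqrt n$ cuts.

\begin{lemma}\label{lem:distribute}
Let $\eps^{200}\le\eta\le\eps^2$, let $W$ be ample, and let $A$ be spread. Let $F$ be an anchored forest with $|F|\le\eta^{30}n$, and let $w$ be a weighting with $w(F)\le|A|$. Then there are an embedding $\varphi$ of $F$ into $G[W]$ and pairwise disjoint sets $\Lambda(v)\subseteq A\cap N(\varphi(v))$, for $v\in V(F)$, such that
$$
|\Lambda(v)|\le w(v)\qquad\text{and}\qquad\sum_v|\Lambda(v)|\ge w(F)-6\eta|A|.
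$$
The sets $\Lambda(v)$ are allowed to meet the image of $\varphi$.
\end{lemma}

\begin{proof}
Put $a=\ceil{\eta^2|A|}$. We begin by preparing $G$, using dependent random choice \cite{FoxS}.

\begin{claim}\label{cl:classes}
For some $r\le\eta^{-2}$ with $ra\ge(1-\eta)|A|$, there are disjoint $a$-element sets $A_1,\dots,A_r\subseteq A$, disjoint sets $Z_1,\dots,Z_r\subseteq W$ of size at least $n/(6r)$, and sets $Y_1,\dots,Y_r\subseteq W$ with the following properties.
\begin{itemize}
\item[(a)] Every vertex of $Y_j$ has at least $\eta^{20}n$ neighbours in $Z_j$.
\item[(b)] If $A'\subseteq A_j$ and $|A'|\ge\eta a$, then every vertex of $Z_j$ has at least $\eta^{11}n$ neighbours $y\in Y_j$ with $|N(y)\cap A'|\ge n^{0.8}$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:classes}]
Call a pair in $A\times W$ \emph{bad} if its members have fewer than $\eta^{10}n$ common neighbours in $W$. Suppose that $U=A\setminus(A_1\cup\dots\cup A_{j-1})$ has size at least $\eta|A|$. Choose $x\in V$ uniformly at random. Put $U_x=U\cap N(x)$ if $x\in W$, and $U_x=\emptyset$ otherwise.

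Since $\mathbb E|U_x|\ge\eps|U|/2$, we have $|U_x|\ge\eps|U|/4\ge a$ with probability at least $\eps/4$. The expected number of bad pairs in $U_x\times(N(x)\cap W)$ is at most $\eta^{10}|A|n$. So for some $x=x_j$ we have $|U_x|\ge a$ and there are at most $\eta^9|A|n$ such bad pairs. Let $A_j$ consist of $a$ vertices of $U_x$. When this process ends, $(1-\eta)|A|\le ra\le|A|$.

For nonempty $I\subseteq\{1,\dots,r\}$, the set $J=\{x_j:j\in I\}$ is a test set, and
$$
|N(J)\cap W|\ge\frac{|N(J)|}2\ge\frac{n|N(J)\cap A|}{4|A|}\ge\frac{|I|an}{4|A|}\ge\frac{|I|n}{5r}.
$$
Hall's theorem gives disjoint sets $Z_j\subseteq N(x_j)\cap W$ of size $\floor{n/(5r)}$. Delete from $Z_j$ the vertices that form bad pairs with more than $\eta a/2$ vertices of $A_j$. There are at most $2\eta^6n$ of these.

Now start with $Y_j=W$ and repeat two operations for as long as possible. Delete from $Y_j$ a vertex with fewer than $\eta^{20}n$ neighbours in $Z_j$, or delete from $Z_j$ a vertex with more than $\eta^{10}n/2$ neighbours in $W\setminus Y_j$. There are at most $\eta^{20}n^2$ adjacent pairs $(y,z)$ such that $y$ leaves $Y_j$ while $z$ is still in $Z_j$. Hence at most $2\eta^{10}n$ vertices leave $Z_j$. At the end, $|Z_j|\ge n/(6r)$ and (a) holds.

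For $z\in Z_j$ and $A'$ as in (b), at least half of the vertices of $A'$ have at least $\eta^{10}n/2$ common neighbours with $z$ in $Y_j$. Thus
$$
\sum_{y\in N(z)\cap Y_j}|N(y)\cap A'|\ge\eta^{10}n|A'|/4.
$$
Terms below $n^{0.8}$ contribute at most $n^{1.8}\le\eta^{10}n|A'|/8$. So there are at least $\eta^{10}n/8$ other terms, which proves (b).
\end{proof}

Next we prepare $F$. Cut it into pieces, and apply Lemma \ref{lem:colour} to each piece. Within a piece, call an edge a \emph{switch} if it is monochromatic, or if it joins a blue vertex to one of its $D$ red children with heaviest subtrees in the piece. If there are fewer than $D$ red children, we take them all. Through switches, each vertex has at most $D$ red children and at most $\xi D$ blue children.

For each vertex $v$, list the children joined to it by switches, with the red ones first. Label them by consecutive residues modulo $r$, starting from a uniformly random residue chosen independently for each $v$. Roots of pieces have no label. Every other vertex inherits the label of its parent, if there is one.

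\begin{claim}\label{cl:labels}
The unlabelled vertices have total weight at most $2\eta|A|$. With positive probability, every label has total weight at most $(1+2\eta)a$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:labels}]
In a piece, the unlabelled vertices of a given depth have the same colour, and this colour alternates with the depth. The subtrees at the unlabelled children of a blue vertex $v$ carry at most a fraction $1-D/\Delta$ of the weight of the subtree at $v$. Put $s=\floor{\log n/(50\log\Delta)}\ge H/100$. By \eqref{eq:par}, the unlabelled vertices of depth at least $2s$ in their pieces have weight at most $(1-D/\Delta)^sw(F)\le\xi|A|$. The vertices of smaller depth have weight at most $2n^{0.8}\Delta^{2s+1}\le\eta|A|$.

The weight of a given label has mean at most $|A|/r\le a/(1-\eta)$. Grouping vertices by the upper end of the nearest switch above them expresses it as a sum of independent variables in $[0,\Delta\sqrt n]$. Its variance is thus at most $\Delta n^{1.5}$. Since $\eta a/2\ge n^{0.8}$, Chebyshev's inequality and a union bound finish the proof.
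\end{proof}

Fix such a labelling. A \emph{block} is a component of the spanning subforest formed by the switches. We embed the blocks from the top down, sending red vertices with label $j$ into $Z_j$ and blue ones into $Y_j$. A vertex of $G$ counts as used only if it is the image of a vertex of $F$.

Before embedding a block, let $A_j'$ be the part of $A_j$ lying in none of the sets $\Lambda(v)$ chosen so far. Call $j$ \emph{open} if $|A_j'|\ge\eta a$. If $j$ is open, let $Y_j'$ consist of the vertices of $Y_j$ with at least $n^{0.8}$ neighbours in $A_j'$. Otherwise let $Y_j'=Y_j$. By (b), each vertex of $Z_j$ has at least $\eta^{11}n$ neighbours in $Y_j'$. We can therefore choose $2r$ pairwise disjoint sets of unused vertices
$$
Y_j^*\subseteq Y_j',\quad Z_j^*\subseteq Z_j,\qquad\text{with}\qquad
|Y_j^*|=\ceil{\eta^{14}n},\quad|Z_j^*|\ge\frac n{7r}.
$$
Apply Lemma \ref{lem:targets} to these sets, obtaining $B$ with $|B|\le10rm$.

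If the root of the block has label $j$, then its parent has label $j$ and the opposite colour. The image of the parent has at least $\eta^{20}n$ neighbours in $Z_j$ if the root is red, and in $Y_j'$ if the root is blue. If the root is unlabelled, its anchor or the image of its parent has at least $\eps n/2$ neighbours in $W$. In each case, send the root to such a neighbour that is unused and outside $B$.

A vertex of the block has at most $2D/r$ red children with label $j$ in the block, and at most $\xi D\le\eta^{14}D$ blue ones. Since $n\log\Delta/(100m)\ge20D$, Lemma \ref{lem:targets} embeds the rest of the block into the appropriate sets $Z_j^*$ and $Y_j^*$. For each blue vertex $v$ of the block with an open label $j$, choose $\Lambda(v)\subseteq A_j'\cap N(\varphi(v))$ of size $w(v)$. These sets can be chosen disjoint, because the block has weight at most $\Delta\sqrt n\le n^{0.8}$. For all other vertices put $\Lambda(v)=\emptyset$.

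We lose weight at most $3\eta|A|$ on red and unlabelled vertices. A label $j$ ceases to be open only after $(1-\eta)a$ vertices of $A_j$ have been assigned. So we lose at most a further $3\eta a$ for each label, and at most $6\eta|A|$ in all.
\end{proof}

One application of this lemma gives an almost spanning embedding. Put $\zeta=\eps^{180}$.

\begin{lemma}\label{lem:almost}
If $W\subseteq V$ and $|V\setminus W|\le\eps^2n$, then every anchored forest $F$ with $|F|\le|W|-\zeta n$ embeds into $G[W]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:decomp} with $q=\ceil{\Delta^{1/20}}$, and let $F'$ be the forest on $S$ given by (iv). For $v\in S$, let $w(v)$ be the number of branches attached to $v$ if this is at least $\Delta^{1/40}$, and zero otherwise.

Partition $W$ at random into $R,A,W'$, with $|R|=\ceil{\zeta n/4}$ and $|A|=\max\{w(F'),\ceil{n/\Delta}\}$. Then $|W'|\ge|F|-w(F')+2\zeta n/3$. By Chernoff's bound, we may assume that $A$ is spread and that every vertex of $G$ has at least $\eps\zeta n/8$ neighbours in each of $R$ and $W'$.

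Apply Lemma \ref{lem:distribute} to $F'$, $A$ and the ample set $W\setminus R$, with $\eta=\eps^2\zeta$. Send roots of branches attached to $v$ to the vertices of $\Lambda(v)\setminus\varphi(S)$. At most
$$
6\eta n+|S|+\Delta^{1/40}|S|\le7\eta n
$$
roots of branches remain, and we embed them greedily in $R$.

For $1\le i\le q^2$, let $n_i$ be the number of vertices at depth $i$ in the branches. The set $W'\setminus\varphi(S)$ has at least $\sum_in_i+\zeta n/2$ vertices, and every vertex of $G$ has at least $\eps\zeta n/10$ neighbours in it. A random partition splits it into sets $W_i$ with $|W_i|\ge n_i+n\Delta^{-0.2}$, such that every vertex has at least $n\Delta^{-0.3}$ neighbours in each $W_i$.

We embed the vertices of depth $i$ into $W_i$, for $i=1,2,\dots$ in turn, using Hall's theorem. A nonempty set of fewer than $m$ parents has at most $q^2m\le n\Delta^{-0.3}$ children. The image of a set of at least $m$ parents has at least $|W_i|-2m\ge n_i$ neighbours in $W_i$, by (H2). So Hall's condition holds. Finally, we embed the links in $R$, which is possible because $7\eta n+8n/q+2m\le\eps\zeta n/8$.
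\end{proof}

To complete the embedding, we need to place vertices of a specified kind at positions chosen in advance.

\begin{lemma}\label{lem:cover}
Let $B,X\subseteq V$ be disjoint, and let $F$ be an anchored forest, with $|B|,|X|,|F|\le\eps^2n$. Suppose that at least $\Delta^{1/4}|B|$ vertices of $F$ are marked. Then $F$ has an embedding avoiding $X$ in which all but at most $n^{0.9}$ vertices of $B$ are images of marked vertices.
\end{lemma}

\begin{proof}
Embed the pieces of $F$ from the top down, using $B$ only for marked vertices. Once the unused part $B'$ of $B$ has at most $n^{0.9}$ vertices, finish greedily outside $B\cup X$. Until then, treat the next piece $Q$ as follows.

Split the unused vertices outside $B\cup X$ at random into $Y$ and $Z$, so that every vertex has at least $\eps n/3$ neighbours in each. There are at least $\eps^2n^2|B'|/9$ paths $byz$ with $b\in B'$, $y\in Y$ and $z\in Z$. For the purposes of this piece, repeatedly discard a vertex of $B'\cup Z$ with fewer than $\sqrt n$ neighbours in $Y$, or a vertex of $Y$ with fewer than $\sqrt n$ neighbours in one of $B',Z$. This destroys at most $n^{2.5}$ paths in total. Hence $|Y|,|Z|\ge\eps^2n/10$ at the end.

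Choose $\ceil{\Delta^{0.8}}$ children of the root of $Q$, or all of them if there are fewer, so that their subtrees contain at least a fraction $\Delta^{-0.2}$ of the marked vertices of depth at least two in $Q$. At least half of the marked vertices so captured lie in one bipartition class $P$ of $Q$. By Lemma \ref{lem:targets}, we can embed the root outside $B\cup X$ and send the chosen children into $Z$ if they belong to $P$, and into $Y$ otherwise. Embed their descendants greedily, sending marked vertices of $P$ into $B'$, other vertices of $P$ into $Z$, and the rest into $Y$. Embed the remainder of $Q$ greedily outside $B\cup X$.

If more than $n^{0.9}$ vertices of $B$ stayed unused to the end, we would have covered at least
$\frac12\Delta^{-0.2}(\Delta^{1/4}|B|-4\Delta n^{0.8})>|B|$
vertices of $B$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
For small enough $c$, the hypothesis gives $\bhn(G)\le m$, so we are in the setting of Section \ref{sec:prelim}. Let $T\in\TT$ and put $\sigma=\eps^{90}$. A \emph{hub} is a vertex of $T$ adjacent to at least $\Delta^{1/40}$ leaves. A leaf is \emph{heavy} if its neighbour is a hub, and \emph{light} otherwise. Let $F$ be the tree obtained by deleting the heavy leaves. A path in a tree is \emph{bare} if all its vertices have degree two.

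If $F$ has $p$ leaves, then it has at most $2p$ vertices of degree other than two, and its remaining vertices form at most $2p$ paths. So $F$ has at least $|F|/14-2p$ disjoint bare paths on $14$ vertices. Each leaf of $F$ is a hub or a light leaf, and there are at most $n\Delta^{-1/40}$ hubs. It follows that $T$ has at least $\sigma n/100$ light leaves, or $T$ has at least $\sigma n/100$ disjoint bare paths on $14$ vertices, or $|F|\le\sigma n$.

For the first two cases we choose a small subtree. Every tree with at least two edges is the union of two edge-disjoint subtrees, each with at least a third of its edges. By repeating this, split $T$ into at most $3\eps^{-3}$ edge-disjoint subtrees with at most $\eps^3n$ edges each. At most $3\eps^{-3}$ vertices lie in more than one of them. Hence one subtree $T_1$ contains $t=\ceil{\eps^4\sigma n}$ of the light leaves or bare paths, all avoiding the shared vertices. The forest $T-V(T_1)$ has at most $3\Delta\eps^{-3}$ components. We anchor each component at the image of its neighbour in $T_1$.

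\medskip\noindent\textbf{Case 1: many light leaves.}
Delete the $t$ chosen leaves from $T_1$, and mark their neighbours. At least $n\Delta^{-0.1}$ vertices are marked. Choose at random disjoint sets $B,R$ of size $\lceil n/\sqrt\Delta\rceil$ such that every vertex has at least $\eps n/(2\sqrt\Delta)$ neighbours in each. Embed the rest of $T_1$ by Lemma \ref{lem:cover}, with $X=R$ and an arbitrary root and anchor. Every vertex of $G$ then has at least $2m$ neighbours in the image $P$ of the marked vertices. Since $t-|R|\ge\zeta n$, Lemma \ref{lem:almost} embeds $T-V(T_1)$ among the unused vertices outside $R$.

The set $U$ of unused vertices now has size $t$ and contains $R$. We check Hall's condition for the missing leaves. For nonempty $Y\subseteq P$, let $d(Y)$ be the number of leaves to be attached at $Y$. If $|Y|<m$, then $d(Y)\le\Delta^{1/40}m\le|N(Y)\cap R|$. If $U\subseteq N(Y)$, there is nothing to check. In the remaining case, a vertex of $U\setminus N(Y)$ has at least $2m$ neighbours in $P\setminus Y$. Thus $d(Y)\le t-2m\le|N(Y)\cap U|$, by (H2). So the missing leaves can be embedded.

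\medskip\noindent\textbf{Case 2: many bare paths.}
Independently for $i=1,\dots,t$, choose $u_i,x_i\in V$ and then $y_i,y_i'\in N(u_i)$, all uniformly at random. Say that $i$ \emph{serves} a pair $(v,z)\in V^2$ if $y_i,y_i'\in N(v)$ and $x_i\in N(z)$. As $\mathbb E|N(u_i)\cap N(v)|\ge\eps^2n$, convexity shows that this has probability at least $\eps^5$. The expected number of coincidences among the $4t$ chosen vertices is at most $8t^2/(\eps n)$. Discard all indices involved in a coincidence. By the inequalities of Chernoff and Markov, we may assume that every pair is still served by at least $\eps^5t/4\ge\ceil{\zeta n}$ indices.

For the remaining indices, use (H1) to find edges $a_ia_i'$ in $N(u_i)$ and $b_ib_i'$ in $N(x_i)$, and then disjoint paths
$$
P_i=y_i\,u_i\,y_i'\,\ast\,\ast\,a_i\,a_i'\,\ast\,\ast\,b_i\,x_i\,b_i',
$$
where each $\ast$ is a connecting vertex. Root $T_1$ at a leaf and embed it greedily, routing one chosen bare path through each $P_i$. The first two vertices of that bare path are used to reach $y_i$, by (H1).

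Delete $\ceil{\zeta n}$ childless vertices successively from $T-V(T_1)$, and embed the rest by Lemma \ref{lem:almost}. Now restore the deleted vertices in reverse order. Let $z$ be the image of the parent of the next vertex, and let $v$ be any unused vertex of $G$. Take an index $i$ that serves $(v,z)$ and has not been taken before. Replace $P_i$ by
$$
y_i\,v\,y_i'\,\ast\,\ast\,a_i\,u_i\,a_i'\,\ast\,\ast\,b_i\,b_i'.
$$
This path has the same ends and length. It frees $x_i\in N(z)$, where we place the new vertex.

\medskip\noindent\textbf{Case 3: $|F|\le\sigma n$.}
Let $w(v)$ be the number of heavy leaves at $v$. This is a weighting of $F$. Root $F$ arbitrarily and apply Lemma \ref{lem:decomp} with $q=\floor{n^{1/4}}$. There are at most $n^{0.8}$ branches, each of weight at most $\Delta\sqrt n$. The set $S$, the links and all their heavy leaves account for at most $n^{0.8}$ vertices.

We first prepare the final step. Put $t'=\ceil{n/\Delta^3}$, and choose distinct vertices $y_1,\dots,y_{t'},x_1,\dots,x_{t'}$ at random. We may assume that every pair $(v,z)\in V^2$ has at least $\eps^2t'/2$ indices $i$ with $y_i\in N(v)$ and $x_i\in N(z)$. By (H1), there are disjoint paths $y_ia_ib_ix_i$. Embed $F[S]$ greedily away from these paths. This gives every branch an anchor.

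There are at least $n/(2\Delta)$ hubs. Choose branches containing between $n/\Delta^2$ and $2n/\Delta^2$ hubs in total, and mark these hubs. Embed the chosen branches by Lemma \ref{lem:cover}. Here $B$ consists of all $y_i,b_i$, and $X$ consists of all $a_i,x_i$ and the image of $S$. Call $y_ia_ib_ix_i$ an \emph{absorber} if both $y_i$ and $b_i$ are images of hubs. In each absorber, place a heavy leaf of the first hub at $a_i$ and one of the second hub at $x_i$. Every pair $(v,z)$ has at least
\begin{equation}\label{eq:abs}
\eps^2t'/2-n^{0.9}>2n/\Delta^4
\end{equation}
absorbers with $y_i\in N(v)$ and $x_i\in N(z)$. Place all other heavy leaves of the embedded vertices greedily. The set $V_0$ of unused vertices has size at least $(1-2\sigma)n$.

The remaining branches have total order at most $\sigma n$ and total weight at least $n/2$. List them in nonincreasing order of $|Q|/w(Q)$, starting with those of weight zero. In every final segment of the list, the total order is then at most $2\sigma$ times the total weight.

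We embed these branches along a nested sequence of random sets, in the manner of iterative absorption \cite{KKO}. Put $n_i=4^{-i}n$ and $\eta=\eps^3$, so that $\sigma=\eta^{30}$. Let $k$ be least with $n_k\le n/\Delta^4$. Obtain $V_{i+1}$ from $V_i$ by keeping each vertex independently with probability $1/4$. We may assume that
\begin{equation}\label{eq:nest}
|V_i|=(1\pm0.01)n_i\qquad\text{and}\qquad|N(J)\cap V_i|=(1\pm0.01)4^{-i}|N(J)|
\end{equation}
for all $i\le k+1$ and all test sets $J$.

We maintain the following state after $i$ rounds. An initial segment of the list has been embedded, all heavy leaves of embedded vertices have been placed, and the absorbers are intact. Moreover, the set $U_i$ of unused vertices satisfies
\begin{equation}\label{eq:inv}
V_{i+1}\subseteq U_i\qquad\text{and}\qquad|U_i\mathbin\triangle V_i|\le\eps^2n_i.
\end{equation}
This holds for $i=0$. Suppose that it holds for some $i<k$, and put $A=U_i\setminus V_{i+1}$. By \eqref{eq:nest} and \eqref{eq:inv},
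$$
0.7n_i\le|A|\le0.8n_i\qquad\text{and}\qquad|N(J)\cap A|\le1.1\cdot4^{-i}|N(J)|
$$
for every test set $J$. So $A$ is spread. Obtain $W$ from $V$ by removing $V_{i+1}$, the absorbers, and the images of the embedded vertices of $F$. Then $W$ is ample. Note that $W$ may contain vertices occupied by heavy leaves.

The unembedded branches have weight at most $|U_i|$, and hence order at most $3\sigma n_i$. Since exactly $|U_i|$ vertices of $T$ remain, their weight is at least $0.9n_i$. Take the longest initial segment of these branches with weight at most $|A|$. Its weight is at least $|A|-\Delta\sqrt n$. Apply Lemma \ref{lem:distribute} to it, and place heavy leaves of each $v$ on $\Lambda(v)$. If a new vertex of $F$ lands on the position of a heavy leaf, old or new, remove that leaf.

At most $6\eta|A|+3\sigma n_i\le6\eta n_i$ heavy leaves of embedded vertices are now unplaced. Place them greedily in $V_{i+1}\setminus V_{i+2}$, where every vertex has at least $\eps n_i/10$ neighbours. At most $6\eta|A|+\Delta\sqrt n\le6\eta n_i$ vertices of $A$ remain unused. As $12\eta n_i\le\eps^2n_{i+1}$, we have reached the required state for $i+1$.

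After $k$ rounds, at most $2n/\Delta^4$ vertices are unused. Embed the remaining branches greedily, and then the links, avoiding only the absorbers and the images of vertices of $F$. Again remove any heavy leaf whose position is taken. Now all of $F$ is embedded, and the number of unplaced leaves equals the number of unused vertices. This number is still at most $2n/\Delta^4$.

For each unplaced leaf, let $z$ be the image of its hub and take an unused vertex $v$. By \eqref{eq:abs}, some absorber not taken before has $y_i\in N(v)$ and $x_i\in N(z)$. Move the leaf at $a_i$ to $v$, move the leaf at $x_i$ to $a_i$, and put the unplaced leaf at $x_i$. This completes the embedding of $T$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now drop the setting of Section \ref{sec:prelim}. Our host is a complete bipartite graph with a sparse random graph inside each part, so that no large hole remains; compare \cite[Lemma 4.2]{HLL}. Our tree is built from two kinds of subtrees, which have almost the same order but heights of different parity.

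\begin{lemma}\label{lem:upper}
If $C$ is a sufficiently large absolute constant, $0<\eps\le1/3$ and $\eps^{-C}\le\Delta\le\exp(\sqrt{\log n})$, then
$$
f(n,\eps,\Delta)\le5\cdot10^6\,\frac{n\log\Delta}{\Delta}\max\left\{1,\frac{\log\Delta}{\log^2(1/\eps)}\right\}.
$$
\end{lemma}

\begin{proof}
Put
$$
L=\log\frac1\eps,\qquad\rho=\min\left\{1,\frac{L^2}{\log\Delta}\right\},\qquad k=\ceil{\frac{10^6n\log\Delta}{\rho\Delta}}.
$$
Since $C$ is large, $en/\Delta\le k\le\eps n$.

\begin{claim}\label{cl:random}
For $k\le M\le n$, some graph on $M$ vertices has maximum degree at most $18M\log\Delta/k$ and no $(2k,2k)$-bipartite hole.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:random}]
Consider $G(M,p)$ with $p=3\log\Delta/k$. It has a $(k,k)$-bipartite hole with probability at most $(eM/k)^{2k}e^{-pk^2}\le\Delta^{-k}$. A given vertex has degree above $6pM$ with probability at most $2^{-6pM}\le\Delta^{-12}$. By Markov's inequality, some outcome has no $(k,k)$-bipartite hole and at most $k$ such vertices. Delete all edges at these vertices. A $(2k,2k)$-bipartite hole in the new graph would contain a $(k,k)$-bipartite hole of the old one.
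\end{proof}

Take disjoint sets $A,B$ with $|A|=\ceil{\eps n}$ and $|B|=n-|A|$. Form $G$ by placing a graph from Claim \ref{cl:random} on each set and joining $A$ completely to $B$. Then $\delta(G)\ge\eps n$. Every bipartite hole lies inside $A$ or inside $B$, so $\bhn(G)<4k$.

To define the tree, put
$$
d=\floor{\Delta/2}-1,\qquad h=\ceil{\frac{\log d}{\log(100/\eps)}},\qquad b=\ceil{d^{1-1/h}}.
$$
Then
\begin{equation}\label{eq:hb}
d\ge b\ge d^{1-1/h}\ge\frac{\eps d}{100}\ge\sqrt\Delta,
\qquad
2h+2\le\min\left\{\frac{3\log\Delta}L,\frac{\log\Delta}2\right\}.
\end{equation}
In particular, the maximum degrees of $G[A]$ and $G[B]$ are at most $\rho b/50$ and $\rho d/50$, respectively.

Let $T_1$ be the complete $d$-ary tree of height $2h$. Let $T_2$ have all its leaves at depth $2h+1$, with $d$ children at each vertex of odd height and $b$ children at each vertex of positive even height. Heights are measured from the leaves. The tree $T_1$ has $d^{2h}$ leaves. The tree $T_2$ has $d^{h+1}b^h$ leaves, which is between $d^{2h}$ and $1.01d^{2h}$ by \eqref{eq:hb}.

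A \emph{unit} consists of a centre joined to the roots of $d$ copies of $T_1$ and $d$ copies of $T_2$. Its order is at most $2.1d^{2h+1}\le\Delta^{2h+2}\le\sqrt n$. Take as many disjoint units as fit on $n$ vertices, say $g$. Join their centres by a path, and extend this path through the remaining vertices. We obtain $T\in\TT$ with $gd^{2h+1}\ge0.45n$.

Suppose that $T$ is embedded in $G$. Call a vertex in a copy of $T_1$ or $T_2$ \emph{misplaced} if it has even height and lies in $A$, or has odd height and lies in $B$. By the degree bounds, at least a fraction $1-\rho/50$ of the children of a misplaced vertex lie in the other part, and so are misplaced too. If the centre of a unit lies in $B$, then at least this fraction of the roots of its copies of $T_1$ are misplaced. If it lies in $A$, the same holds for its copies of $T_2$.

Misplaced leaves lie in $A$. Using \eqref{eq:hb} and $\rho\le L^2/\log\Delta$, we obtain
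$$
|A|\ge\left(1-\frac\rho{50}\right)^{2h+2}gd^{2h+1}
\ge0.45n\exp\left(-\frac{3\rho\log\Delta}{25L}\right)
\ge0.45\eps^{0.12}n\ge1.1\eps n,
$$
where the last step uses $\eps\le1/3$. This contradicts $|A|=\ceil{\eps n}$. Hence $f(n,\eps,\Delta)<4k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption $\log n\ge\log^2\Delta$ gives $H=\log\Delta$. It also gives $\Delta\le n^{1/C}$, because $\log\Delta\ge C\log3$. Theorem \ref{thm:embed} therefore yields the lower bound, and Lemma \ref{lem:upper} yields the upper bound.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} exhibits two regimes. While $\log(1/\eps)\le\sqrt{\log\Delta}$, the admissible hole size decreases in proportion to $1/\log^2(1/\eps)$. After that it stays of order $n\log\Delta/\Delta$, at least until $\eps$ falls to a small negative power of $\Delta$.

Two ranges are not settled here. For $\Delta<\eps^{-C}$ and large $n$, monotonicity in $\Delta$ gives $f(n,\eps,\Delta)=\Omega(\eps^Cn)$. Thus $\alpha$ in Theorem \ref{thm:HHP} can always be taken polynomial in $\eps$ and $1/\Delta$, but we do not know whether its true order in this range is $\min\{\eps,\log\Delta/\Delta\}$. For $\Delta>\exp(\sqrt{\log n})$, the units of Section \ref{sec:upper} need not fit into $n$ vertices, and we do not claim that Theorem \ref{thm:embed} is sharp. The threshold of Joos and Kim \cite{JK} suggests that the answer there depends on the fractional part of $\log n/\log\Delta$.

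\end{document}
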